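# Optimal truncation of a continuous order parameter in transfer matrix calculations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Before the Density Matrix Renormalization Group (DMRG) can be applied to the Ginzburg-Landau-Wilson form of the $O(1)$ model, each bond must be reduced to $n$ discrete states. We bound the resulting error in the free energy, uniformly in the size of the system and through the critical point. For the eigenfunction and Taylor bases now in use the error is $n^{-n/2}e^{O(n)}$. A change in the weight with which the bond is diagonalized reduces it to at most $n^{-3n/2}e^{O(n)}$, and no $n$-state bond reproduces the distribution of the surrounding spins at a better rate. In the two-dimensional continuum limit, at lattice spacing $a$, the new basis needs $O(\ln^2 a)$ states, while the old eigenfunction basis needs a power of $1/a$.

PACS: 05.10.Cc, 05.50.+q, 75.40.Mg

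---

A transfer matrix calculation for Ising spins starts from an exact finite matrix, and its errors are those of the algorithm, such as the DMRG [1,2], that extracts the largest eigenvalue. When the order parameter is continuous, an earlier approximation is needed, because every bond carries infinitely many states. Discarding most of them can produce negative Boltzmann weights. It also perturbs every bond of a system whose response, near the critical point, is singular.

Lay and Rudnick [3] expanded each bond in the eigenfunctions of a kernel that contains its share of the on-site potential. With two states they obtained exponents close to those of the two-dimensional Ising model, apart from a slowly converging $\gamma'$. They tested the truncation empirically, by restoring the discarded states on one "enhanced" bond. Later calculations have used Gauss-Hermite quadrature [4] and the Taylor series of the coupling [5]. The high-precision calculation of Vanhecke, Verstraete and Van Acoleyen [6] starts from the kernel of Ref. [3]. Delcamp and Tilloy [5] report that the number of states needed for a fixed error grows linearly with the inverse lattice spacing.

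Convergence has been proved for classical chains [7], and there are truncation bounds for the real-time evolution of bosons [8]. We know of no bound on the error of the above schemes that survives the thermodynamic limit at a critical point in two or more dimensions.

We obtain such bounds here. They fix the rate of convergence of the eigenfunction and Taylor schemes, and they lead to a basis that triples the exponent in that rate. The principle that a truncation should take account of its surroundings is that of the DMRG and of later tensor methods [1,9]. Here it takes a form that requires no information about the state of the system. Our main tools are the chessboard estimate [10] and, for the continuum limit, the shift argument behind Gaussian domination [11]. All results are analytical.

Consider a periodic lattice in $d\ge2$ dimensions with $N$ sites and even sides $L_1,\dots,L_d\ge4$. Periodic slabs are included. The effective Hamiltonian is

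$$
\mathcal H=\frac12\sum_{\langle xy\rangle}(s_x-s_y)^2+\sum_xU(s_x),\qquad U(s)=\frac r2s^2+\frac u4s^4-hs. \tag{1}
$$

With $V(s)=U(s)+ds^2$, the Boltzmann weight is $\prod_{\langle xy\rangle}e^{s_xs_y}\prod_xe^{-V(s_x)}$. Let $Z$ be its integral, and $f=-N^{-1}\ln Z$.

Introduce the vectors $v(s)=(s^j/\sqrt{j!})_{j\ge0}$ in real $\ell^2$, and the unit vectors $\hat v(s)=e^{-s^2/2}v(s)$. They satisfy

$$
\langle v(s),v(s')\rangle=e^{ss'},\qquad \langle\hat v(s),\hat v(s')\rangle=e^{-(s-s')^2/2}.
$$

Following Bargmann [12], we identify a vector $w$ with the entire function $w(z)=\langle w,v(z)\rangle$. Then $Z$ is the contraction of a network that has at each site the tensor

$$
A=\int v(s)^{\otimes2d}e^{-V(s)}ds=\int\hat v(s)^{\otimes 2d}e^{-U(s)}ds. \tag{2}
$$

A truncation inserts an orthogonal projection $P$ of rank $n$ on every bond. We write $Q=1-P$ and $A_P=P^{\otimes2d}A$. The truncated partition function is $Z_n$, its free energy is $f_n$, and the error is $\Delta_n=f_n-f$.

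In the *Taylor basis*, $P$ retains the polynomials of degree less than $n$. To describe the other bases, define

$$
M_\theta=\int v(s)v(s)^{T}e^{-\theta V(s)}ds, \tag{3}
$$

with eigenvalues $\lambda_0\ge\lambda_1\ge\dots>0$ and orthonormal eigenvectors $w_k$, and let $P$ retain $w_0,\dots,w_{n-1}$. The functions $\varphi_k=w_k/\sqrt{\lambda_k}$ are orthonormal for the weight $e^{-\theta V}$. The functions $\psi_k=\varphi_ke^{-\theta V/2}$ are the eigenfunctions, with eigenvalues $\lambda_k$, of

$$
T_\theta(s,s')=\exp\left[ss'-\tfrac\theta2V(s)-\tfrac\theta2V(s')\right]. \tag{4}
$$

The choice $\theta=1/d$, which we call the *shared weight*, is that of Refs. [3,6]. We propose $\theta=1$, the *full weight*. In practice one diagonalizes the transfer matrix of the one-dimensional chain with $r$ replaced by $r+2(d-1)$, and uses the vertex

$$
\int e^{(d-1)V(s)}\prod_{l=1}^{2d}\sqrt{\lambda_{k_l}}\,\psi_{k_l}(s)\,ds,\qquad k_l<n. \tag{5}
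$$

Our results are as follows. Let $(r,u,h)$ range over any compact set on which $u>0$. It may contain critical points and points of phase coexistence. The positive constants $c$, $C$ and $n_0$, whose values change from line to line, depend only on this set and on $d$. For every lattice and every $n\ge n_0$,

$$
0\le\Delta_n\le C^n\,n^{-3n/2}\qquad\text{(full weight)}, \tag{6}
$$

$$
c^n\,n^{-n/2}\le\Delta_n\le C^n\,n^{-n/2}\qquad\text{(shared weight or Taylor)}. \tag{7}
$$

A given accuracy is therefore reached, asymptotically, with at most one third as many states. Equation (19) below shows that the exponent $3/2$ is the best that any $n$-state bond can achieve for the distribution of the surrounding spins.

The continuum limit $u\to0$ requires separate statements. Put $\ell=\ln(1/u)$ for $d=2$ and $\ell=1$ for $d\ge3$. Suppose that $h=0$, $|r|\le\kappa u\ell$ and $L_i\ge4u^{-1/d}$. For small $u$, with constants that depend only on $d$ and $\kappa$,

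$$
\Delta_n\le Cu^{-1/4}e^{-cn/\ell}\qquad\text{(full weight or Taylor)}, \tag{8}
$$

provided that $n\le1/u$ and the right side is at most one. In contrast,

$$
\Delta_n\ge1\quad\text{whenever } n\le cu^{-1/4}\qquad\text{(shared weight)}. \tag{9}
$$

In two dimensions the continuum limit has $u\propto a^2$ and $r=-(3/4\pi)u\ell+O(u)$. Thus $O(\ln^2a)$ states make the error smaller than any prescribed power of $a$, which improves on the linear growth reported in Ref. [5]. The shared weight needs at least a multiple of $a^{-1/2}$ states to reach even an error of order one per site.

We begin the derivation with two inequalities for arbitrary networks. Let $Z[B]$ be the contraction of real tensors $B_x$ with finite Hilbert-Schmidt norms $\|B_x\|$. Given one tensor $B$, fill the lattice with its successive mirror images in the planes that bisect the bonds, and denote the contraction by $[\![B]\!]^N$. If $T$ is the transfer matrix of one layer of that network, perpendicular to direction $i$, then $[\![B]\!]^N=\mathrm{tr}(TT^T)^{L_i/2}\ge0$. For operators $O_l$ of norm at most one,

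$$
|Z[B]|\le\prod_x[\![B_x]\!],\qquad [\![(O_1\otimes\dots\otimes O_{2d})B]\!]\le[\![B]\!]\le\|B\|. \tag{10}
$$

The first inequality is the chessboard estimate [10]. It follows on applying Hölder's inequality,

$$
|\mathrm{tr}\,T_1\cdots T_L|\le\prod_j\left[\mathrm{tr}(T_jT_j^T)^{L/2}\right]^{1/L},
$$

in each direction in turn, and it does not require positive weights. For the second, an operator on one leg multiplies $T$ by a tensor power of that operator, which cannot increase any singular value. The last is the Cauchy-Schwarz inequality, applied as the tensors are merged one at a time.

Since $Z=[\![A]\!]^N$ and $Z_n=[\![A_P]\!]^N$, we see that $\Delta_n\ge0$, and that $\Delta_n$ decreases as states are added. Now let $Z_\star$ be the partition function in which only the $2d$ bonds of one site are truncated. Let $Z_{\rm enh}$ be the one in which all bonds but one are truncated. By Eq. (10), $Z_\star\le[\![A_P]\!][\![A]\!]^{N-1}$ and $Z_{\rm enh}\le[\![A]\!]^2[\![A_P]\!]^{N-2}$. Whenever the logarithms are defined, it follows that

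$$
\frac12\ln\frac{Z_{\rm enh}}{Z_n}\;\le\;\Delta_n\;\le\;-\ln\frac{Z_\star}{Z}. \tag{11}
$$

The enhanced bond of Ref. [3] thus gives a lower bound on the error. The upper bound is a local quantity in the exact model, whose weights are positive.

Local quantities are also controlled by Eq. (10). Put $I=\int e^{-U}ds$ and $J=\int e^{-V}ds$. Then $\|A\|\le I$, and projecting every leg onto $v(0)$ shows that $[\![A]\!]\ge J$. Suppose that we delete some sites with their bonds, and multiply the weights of some others by functions $F_z(s_z)$. A deleted site is the unit tensor $v(0)^{\otimes2d}$. If $k$ sites are affected in all, the new partition function $Z'$ obeys

$$
\frac{|Z'|}{Z}\le J^{-k}\prod_z\int|F_z|\,e^{-U}ds. \tag{12}
$$

We next estimate the eigenvalues and the discarded states. Let $(\cdot,\cdot)_\theta$ and $\|\cdot\|_\theta$ be the inner product and norm for the weight $e^{-\theta V}$, so that $\|w\|_\theta^2=\langle w,M_\theta w\rangle$. Unlabelled norms refer to $\ell^2$. The moments satisfy $\int s^{2j}e^{-\theta V}ds\le C^{j+1}j^{j/2}$. If the Taylor series of $w$ has no terms of order below $m\ge1$, the Cauchy-Schwarz inequality therefore gives

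$$
\|w\|_\theta^2\le\|w\|^2\sum_{j\ge m}\frac1{j!}\int s^{2j}e^{-\theta V}ds\le C^mm^{-m/2}\|w\|^2. \tag{13}
$$

For a polynomial $q=\sum_j q_js^j$ of degree $m\le2n$, define $[q]=\max_j|q_j|n^{j/4}$. Then

$$
c^n[q]\le\|q\|_\theta\le C^n[q],\qquad\|q\|\le C^nn^{m/4}[q]. \tag{14}
$$

The upper bounds follow from the moments and from $\|q\|^2=\sum_j j!\,q_j^2$. For the lower bound, note that $e^{-\theta V}\ge c^n$ on $|s|\le n^{1/4}$. Rescale this interval to $[-1,1]$ and expand $q$ in Legendre polynomials, whose coefficients grow at most exponentially with the degree.

Apply the min-max principle, using Eq. (13) on a subspace of codimension $n$ and Eq. (14) on the polynomials of degree at most $n$. With $\delta_n=n^{-n/2}$, the result for all $n\ge1$ is

$$
c^n\delta_n\le\lambda_n\le C^n\delta_n. \tag{15}
$$

The weight of the discarded states at a real point $z$ is $\tau_n(z)=\|Qv(z)\|^2$. In all three bases, and for every $\epsilon>0$,

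$$
\tau_n(z)\le C_\epsilon^n\,\delta_n\,e^{\epsilon z^4}. \tag{16}
$$

To see this, observe that $\tau_n(z)$ is the maximum of $w(z)^2$ over unit vectors $w$ in the range of $Q$. Let $q$ be the part of $w$ of degree less than $n$. It vanishes in the Taylor basis. In the other two, $\|w\|_\theta^2\le\lambda_n$, so Eqs. (13)–(15) give $[q]^2\le C^n\delta_n$. The remainder obeys

$$
|w(z)-q(z)|^2\le\sum_{j\ge n}\frac{z^{2j}}{j!}\le\frac{z^{2n}e^{z^2}}{n!}.
$$

With $t=|z|n^{-1/4}$ we obtain $w(z)^2\le C^n\delta_n(1+t)^{2n}e^{nt^2}$. Since $2t+t^2\le C_\epsilon+\epsilon t^4$ and $nt^4=z^4$, Eq. (16) follows.

The upper bounds can now be read off. On each bond of the site $x$, write $P=1-Q$. Then $Z_\star=\sum_S(-1)^{|S|}Z_S$, where $S$ is a set of neighbors of $x$ and $Z_S$ has $Q$ on the bonds from $x$ to $S$. Each such bond is bounded by $[\tau_n(s_x)\tau_n(s_y)]^{1/2}$. Equations (12) and (16) then give $|Z_S|/Z\le C^n\delta_n^{|S|}$. Together with Eq. (11), this proves the upper bound in Eq. (7).

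For the full weight there is a cancellation. Write $M=M_1$. Let $H_y$ be the sum of the spins adjacent to $y$, other than $s_x$. Integration over $s_y$ turns $v(s_y)$ into

$$
\int v(s)\,e^{sH_y}e^{-V(s)}ds=Mv(H_y). \tag{17}
$$

The operator that appears is the one that was diagonalized, and $\|QM\|=\lambda_n$.

The sites of $S$ are not adjacent to one another, so we may integrate over all of them. Each contributes a factor bounded by $\lambda_n[\tau_n(s_x)\tau_n(H_y)]^{1/2}$, which is of order $\delta_n^2$. If $S$ consists of one site $y$, we integrate over $s_x$ as well. With $H_x$ the sum of the spins adjacent to $x$ other than $s_y$, the resulting factor is

$$
\left|\langle Mv(H_x),QMv(H_y)\rangle\right|\le\lambda_n^2\,[\tau_n(H_x)\tau_n(H_y)]^{1/2}. \tag{18}
$$

Insert Eqs. (15) and (16), and use $H^4\le(2d)^3\sum s_z^4$, where the sum runs over the spins in $H$. For small $\epsilon$, what remains is bounded by a factor $e^{us_z^4/8}$ at each of a bounded number of sites, with the integrated sites deleted. By Eq. (12),

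$$
\frac{|Z_S|}{Z}\le C^n\delta_n^3\quad(|S|=1),\qquad\frac{|Z_S|}{Z}\le C^n\delta_n^{2|S|}\quad(|S|\ge2).
$$

Hence $|1-Z_\star/Z|\le C^n\delta_n^3$, and Eq. (11) gives Eq. (6).

It is natural to ask whether another basis would do better still. The free energy alone cannot settle this, since any one number can be matched by rescaling the vertex. We therefore consider the distribution of the spins around a bond $xy$.

Let $\xi$ and $\xi'$ be the lists of the other $2d-1$ spins adjacent to $x$ and to $y$, with sums $H$ and $H'$. Integration over $s_x$ and $s_y$ leaves the weight $KW$. Here $W$ is the weight of the lattice with $x$ and $y$ deleted, and

$$
K=\langle v(H),M^2v(H')\rangle=\sum_k\lambda_k^3\,\varphi_k(H)\varphi_k(H'),
$$

with $\theta=1$. Any scheme that links $x$ to $y$ through an index with $n$ values replaces $K$ by a sum $\tilde K=\sum_{k<n}\alpha_k(\xi)\beta_k(\xi')$. This includes quadrature rules, and schemes that alter the two vertices. We claim that

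$$
c^nn^{-3n/2}\le\inf_{\tilde K}\,\frac1Z\int|K-\tilde K|\,W\le C^nn^{-3n/2}, \tag{19}
$$

where the integral is over all the remaining spins. The full weight achieves the upper bound, by the estimate of Eq. (18) just given.

For the lower bound, condition the exact model on the spins other than $s_x$, $s_y$, $\xi$ and $\xi'$. By Eq. (12), $\langle s^2\rangle\le C$. With probability at least one half, the conditioned spins that border this cluster are therefore bounded by a constant. On that event the conditional partition function of the cluster is at most $C$. The integral of $W/Z$ over the conditioned spins is consequently at least

$$
c\exp\Big[-\sum_{s\in\xi,\xi'}\big(V(s)+Cs^2\big)\Big].
$$

Use as coordinates for $\xi$ the sum $H$, the difference $\xi_1-H/2$, and $\xi_3,\dots,\xi_{2d-1}$. Confine all but $H$ to $[0,1]$. Two spins are then $H/2+O(1)$ and the others are bounded, so their contribution to the sum in the exponent is

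$$
uH^4/32+O(|H|^3+1)\le V(H)/2+C.
$$

Treat $\xi'$ in the same way. When the confined coordinates are fixed, $\tilde K$ has rank at most $n$ as a kernel in $H$ and $H'$. It is thus enough to bound from below, for such kernels,

$$
\mathcal E=\iint|K-\tilde K|\,e^{-V(H)/2-V(H')/2}\,dH\,dH'.
$$

We may assume that $\mathcal E$ is finite. The functions $\tilde K(\cdot,H')e^{-V/2}$ are then integrable for almost every $H'$, and span a space of dimension at most $n$. By Eqs. (15) and (16), $\varphi_k^2\le\tau_k/\lambda_k\le C^{k+1}e^{\epsilon z^4}$. Any $q=\sum_{k\le n}c_k\varphi_k$ with $\sum_k c_k^2=1$ therefore obeys $|q|e^{-V/2}\le C^n$. There are $n+1$ coefficients, so we can choose $q$ orthogonal, for the weight $e^{-V}$, to almost every $\tilde K(\cdot,H')$. Then

$$
C^{2n}\mathcal E\ge\iint q(H)q(H')(K-\tilde K)\,e^{-V(H)-V(H')}dH\,dH'=\sum_{k\le n}c_k^2\lambda_k^3\ge\lambda_n^3,
$$

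which proves Eq. (19).

We turn to the continuum limit. In the proofs of Eqs. (8) and (9) the constants depend only on $d$ and $\kappa$. Since $r^2/u\to0$, we have $I\le Cu^{-1/4}$ and $J\ge c$. For small $u$ we also have $V\ge3s^2/2$, and the first inequality in Eq. (13) gives $\lambda_n\le C(2/3)^n$ for the full weight.

Let $w$ be a unit vector in the range of $Q$, and let $|z|\le\sqrt n\le u^{-1/2}$. On the interval $[z,z+1]$ we have $V\le C(1+z^2)$ and $|w'|\le\|v'\|\le Ce^{Cz^2}$. Integrating over this interval,

$$
w(z)^2\le\int w^2+2\int|ww'|\le Ce^{Cz^2}\lambda_n^{1/2}.
$$

In the Taylor basis one has directly $\tau_n(z)\le2^{-n}e^{2z^2}$. In both cases there is a cutoff $s_0=c\sqrt n$ such that

$$
\|Q\hat v(s)\|\le Ce^{-cn}\qquad\text{for }|s|\le s_0. \tag{20}
$$

Truncate the bonds of $x$ one after another. This expresses $Z-Z_\star$ as a sum of $2d$ networks. Each has $Q$ on one bond $xy$, and $P$ or $1$ on the other bonds of $x$. Absorb $Q$ into the tensor at $y$, and split the integral over $s_y$ at $\pm s_0$. By Eqs. (10) and (20), the range $|s_y|\le s_0$ contributes at most $CIe^{-cn}Z$. The two outer ranges are treated alike, so consider $s_y>s_0$.

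Choose axes in which $y-x$ is the first unit vector. Let $\Omega=y+\{1,\dots,\lceil u^{-1/d}\rceil\}^d$, and let $\bar s$ be the mean spin in this cube. Join $y$ to each point of $\Omega$ by a monotone lattice path that stays within a bounded distance of the straight segment. These paths avoid $x$. Averaging over them gives

$$
s_y-\bar s=\sum_bi_b\nabla_bs,
$$

where $\nabla_bs$ is the difference of the spins across the bond $b$ and $i_b$ is the fraction of paths that use it. At distance $k\ge1$ from $y$ there are $O(k^{d-1})$ bonds, each with $i_b\le Ck^{1-d}$. Hence $\sum_b i_b^2\le C\ell$.

For $t>0$, insert into the integrand the identity $1=e^{-ts_y}e^{t\bar s}\prod_be^{ti_b\nabla_bs}$. As in Ref. [11], the factors on the bonds are absorbed by completing the square:

$$
e^{ti_b(s-s')}\langle\hat v(s),\hat v(s')\rangle=e^{t^2i_b^2/2}\langle\hat v(s-ti_b),\hat v(s')\rangle.
$$

The map $\hat v(s)\mapsto\hat v(s-ti_b)$ preserves inner products, and so defines an operator of norm one on a leg. The factor $e^{t\bar s}$ applies the field $h'=t/|\Omega|\le tu$ to the sites of $\Omega$. The tensor at $y$ has norm at most $Ie^{-ts_0}$. By Eq. (10), the contribution of $s_y>s_0$, divided by $Z$, is at most

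$$
\frac IJ\exp\Big\{-ts_0+C\ell t^2+|\Omega|\,[f(0)-f(h')]\Big\}, \tag{21}
$$

where $f(h')$ is the exact free energy in a uniform field.

The magnetization increases with the field. The last term in the exponent is therefore at most $t\mu$, where $\mu=\langle s\rangle$ in the field $h'$. Integration by parts and translation invariance give $r\mu+u\langle s^3\rangle=h'$. The Griffiths inequalities hold for any even single-spin measure with ferromagnetic couplings and $h'\ge0$ [13]. They give $\mu\ge0$ and $\langle s^3\rangle\ge\langle s^2\rangle\mu\ge\mu^3$. Thus $\mu^3\le t+\kappa\ell\mu$, and

$$
t\mu\le C(t^{4/3}+t\sqrt\ell)\le C(1+\ell t^2).
$$

Taking $t$ to be a small multiple of $s_0/\ell$ bounds Eq. (21) by $CIe^{-cn/\ell}$. Equation (8) now follows from Eq. (11).

The shared weight behaves differently because its kernel approaches a pure convolution. The operator $T_{1/d}$ is the Fourier multiplier $\sqrt{2\pi}\,e^{-p^2/2}$, flanked by two factors $e^{-U/2d}$.

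Fix a small $\eta>0$ and suppose that $n\le\eta^2u^{-1/4}$. For small $u$ we have $U\ge-\eta^2$ everywhere, and $U\le\eta^2$ on $|s|\le\eta u^{-1/4}$. Any combination $\phi$ of the $n$ lowest Dirichlet modes of that interval obeys $\int\phi'^2\le C\eta^2\int\phi^2$. The trial functions $e^{U/2d}\phi$ then give $\lambda_{n-1}\ge\sqrt{2\pi}\,(1-C\eta^2)$.

The functions $(2\pi)^{-1/4}e^{ips-p^2/4}$ of $p$ have the same inner products as the vectors $\hat v(s)$. A unit vector $w$ in the range of $P$ can therefore be represented as

$$
\langle w,\hat v(s)\rangle=(2\pi)^{-1/4}\int\chi(p)\,e^{ips-p^2/4}dp,\qquad\int|\chi|^2dp=1.
$$

By Plancherel's theorem,

$$
\lambda_{n-1}\le\int\langle w,\hat v(s)\rangle^2e^{-U/d}ds\le e^{\eta^2}\sqrt{2\pi}\int|\chi|^2e^{-p^2/2}dp.
$$

The weight of $|\chi|^2$ outside $|p|\le\sqrt\eta$ is consequently at most $C\eta$. The Cauchy-Schwarz inequality on the two ranges of $p$ gives $\|P\hat v(s)\|^2\le C\eta^{1/2}$ for all $s$.

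Regard $A_P$ as an operator from its $d$ backward legs to its $d$ forward legs. Its operator norm is at most

$$
\sup_s\|P\hat v(s)\|^{2(d-1)}\,\Big\|\int\hat v\hat v^Te^{-U}ds\Big\|\le C\eta^{1/2}.
$$

Cut the $\sum_iN/L_i$ bonds that close the periodic boundaries. Then $Z_n$ is the trace of a product of $N$ such operators, on a space of dimension $n^{\sum_iN/L_i}$. Hence

$$
Z_n^{1/N}\le C\eta^{1/2}\,n^{\sum_i1/L_i}\le C\eta^{1/2}.
$$

Since $Z^{1/N}\ge J\ge c$, a sufficiently small $\eta$ yields Eq. (9).

Finally we return to fixed $u$ and to the enhanced bond, in order to prove the lower bound in Eq. (7). Take $n$ large enough that $\Delta_n\le1$.

Truncate every bond except $xy$, and place an operator $O$ on that bond. The contraction has the form $Z_n\,\mathrm{tr}(\rho O)$. The plane that bisects $xy$ divides the network into mirror images, so $\rho$ is positive semidefinite. Moreover $\mathrm{tr}\,\rho P=1$, and by Eq. (11)

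$$
1+\mathrm{tr}\,\rho Q=Z_{\rm enh}/Z_n\le e^{2\Delta_n}\le e^2.
$$

The largest eigenvalue of $\rho$ thus lies between $1/n$ and $e^2$. Let $b$ be a corresponding unit eigenvector and put $g=\rho b$. Then $\|g\|\ge1/n$ and $\mathrm{tr}\,\rho Q\ge e^{-2}\|Qg\|^2$. It suffices to show that

$$
\|Qg\|\ge c^nn^{-n/4}. \tag{22}
$$

Leaving the integral over $s_x$ until last, we can write

$$
g=\int v(s)G(s)e^{-V(s)}ds,\qquad G(z)=\langle\Gamma,v(z)^{\otimes(2d-1)}\rangle,
$$

where $\Gamma$ is the rest of the network divided by $Z_n$. Testing $\Gamma$ against an arbitrary tensor and using Eq. (10) shows that $\|\Gamma\|\le[\![A]\!]/[\![A_P]\!]^2\le C$. Hence $G$ is entire, with $|G(z)|\le Ce^{d|z|^2}$, and its $j$th Taylor coefficient is at most $C^{j+1}j^{-j/2}$.

Let $D$ be a large constant, and put $m=\lceil Dn/\ln n\rceil$ and $\epsilon_n=e^{-Dn/5}$. In what follows $n$ is large in a manner that depends on $D$, but $c$ and $C$ do not depend on $D$. If $G_*$ is the Taylor polynomial of $G$ of degree $m$, then for either value of $\theta$

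$$
\|G-G_*\|_\theta\le C^mm^{-m/4}\le\epsilon_n,\qquad c^n\le[G_*]\le C^n. \tag{23}
$$

The lower bound on $[G_*]$ comes from $1/n\le\|g\|\le C\|G\|_1$ and Eq. (14).

In the Taylor basis, let $n'$ be the even member of $\{n,n+1\}$. The polynomial $R=s^{n'}G_*$ lies in the range of $Q$. By Eqs. (14) and (23),

$$
\langle R,g\rangle=\|s^{n'/2}G_*\|_1^2+(R,G-G_*)_1\ge n^{n'/4}\,(c^n-C^n\epsilon_n),
$$

while $\|R\|\le C^ne^{Dn}n^{n/4}n^{n'/4}$. Fixing $D$ large gives Eq. (22).

For the shared weight, $\theta=1/d<1$. Suppose that $\|Qg\|\le e^{-2Dn}n^{-n/4}$. We shall derive a contradiction when $D$ is large.

Put $\gamma=Ge^{-(1-\theta)V}$, so that $\langle w,g\rangle=(w,\gamma)_\theta$. Let $p$ be the projection of $\gamma$ onto $\varphi_0,\dots,\varphi_{n-1}$ in this inner product. Then $Pg=M_\theta p$, and

$$
\langle w,Qg\rangle=(w,\gamma-p)_\theta. \tag{24}
$$

Since $\|Pg\|\ge1/(2n)$ and $\|\gamma\|_\theta\le C$, we have $c/n\le\|p\|_\theta\le C$. By Eq. (15), $\|p\|\le C^nn^{n/4}$. Let $q$ be the Taylor polynomial of $p$ of degree $n+m$. Equation (13) gives $\|p-q\|_\theta\le C^nn^{-m/4}\le C^n\epsilon_n$, and so $[q]\ge c^n$ for large $D$.

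Now set $\sigma=G_*e^{-V}-qe^{-\theta V}$. For a polynomial $R$ of degree at most $n+3m+6$, Eq. (14) gives $\|R\|\le C^ne^{Dn}n^{n/4}\|R\|_\theta$. Our supposition, with Eqs. (23) and (24), then implies

$$
\Big|\int R\,\sigma\,ds\Big|\le C^n\epsilon_n\|R\|_\theta. \tag{25}
$$

The differential operator $\mathcal D=G_*\partial_s-G_*'+V'G_*$ annihilates $G_*e^{-V}$. Therefore $\mathcal D\sigma=-Ye^{-\theta V}$, where

$$
Y=G_*q'-G_*'q+(1-\theta)V'G_*q. \tag{26}
$$

Integration by parts gives $\|Y\|_\theta^2=-\int R\sigma\,ds$, with $R=-(G_*Y)'-G_*'Y+V'G_*Y$. This polynomial has degree at most $n+3m+6$, and $\|R\|_\theta\le C^n\|Y\|_\theta$ by Eqs. (14) and (23). Equation (25) yields

$$
\|Y\|_\theta\le C^ne^{-Dn/5}. \tag{27}
$$

On the other hand, the last term of Eq. (26) dominates at suitable complex points. Consider the annulus $b_0n^{1/4}\le|z|\le2b_0n^{1/4}$, where $b_0\ge1$ is independent of $D$. Two estimates hold there for any nonzero polynomial $F$ of degree at most $2n$.

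First, $F'/F$ is a sum of at most $2n$ simple poles, so the area average of $|F'/F|$ is at most $C_0n^{3/4}/b_0$, with $C_0$ an absolute constant.

Second, no coefficient of a polynomial of degree $k$ exceeds $2^k$ times the geometric mean of its modulus on the unit circle [14]. The average of $\ln|F|$ over the annulus is therefore at least $\ln[F]-n\ln4$. Also $\ln|F|\le\ln[F]+Cn$ throughout the annulus.

By Markov's inequality, each of the conditions

$$
|F'/F|\le10C_0n^{3/4}/b_0,\qquad|F|\ge c^n[F]
$$

holds on at least nine tenths of the area. There is thus a point $z$ at which both hold for both $F=q$ and $F=G_*$. For large $n$ we have $|V'(z)|\ge ub_0^3n^{3/4}/2$. Choose $b_0$ so that $(1-\theta)ub_0^4/2\ge20C_0+1$. Then

$$
|Y(z)|\ge|G_*(z)q(z)|\,n^{3/4}/b_0\ge c^n.
$$

Since $|Y(z)|\le C^n[Y]$, Eq. (14) gives $\|Y\|_\theta\ge c^n$. For large $D$ this contradicts Eq. (27). Equation (22) follows, and the proof of Eq. (7) is complete. The last term of Eq. (26), on which the argument rests, vanishes precisely for the full weight.

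These bounds also apply to the numerical derivatives from which critical exponents are extracted. A second difference of $f_n$ in $r$ or $h$, with step $\Delta h$, differs from that of $f$ by at most $C^nn^{-3n/2}/(\Delta h)^2$ for the full weight, however close one is to the critical point. The constants are the same for all even thicknesses of a periodic slab, so a single value of $n$ serves throughout the crossover from three to two dimensions that motivated Ref. [3].

We have not optimized the constants, and the bounds do not decide which basis is best at $n=2$. They concern the discretization of the field. The error of the subsequent DMRG calculation, and the values of the critical exponents, are separate questions.

---

[1] S. R. White, Phys. Rev. Lett. **69**, 2863 (1992).

[2] T. Nishino, J. Phys. Soc. Jpn. **64**, 3598 (1995).

[3] W. Lay and J. Rudnick, *Analysis of a continuous field theory in two dimensions with use of the Density Matrix Renormalization Group*, Phys. Rev. Lett. **88**, 057203 (2002).

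[4] D. Kadoh *et al.*, *Tensor network analysis of critical coupling in two dimensional $\phi^4$ theory*, arXiv:1811.12376.

[5] C. Delcamp and A. Tilloy, *Computing the renormalization group flow of two-dimensional $\phi^4$ theory with tensor networks*, arXiv:2003.12993.

[6] B. Vanhecke, F. Verstraete and K. Van Acoleyen, *Entanglement scaling for $\lambda\phi_2^4$*, arXiv:2104.10564.

[7] C. B. Mendl and F. Bornemann, *Efficient numerical evaluation of thermodynamic quantities on infinite (semi-)classical chains*, arXiv:2006.13587.

[8] Y. Tong, V. V. Albert, J. R. McClean, J. Preskill and Y. Su, *Provably accurate simulation of gauge theories and bosonic systems*, arXiv:2110.06942.

[9] Z. Y. Xie, H. C. Jiang, Q. N. Chen, Z. Y. Weng and T. Xiang, Phys. Rev. Lett. **103**, 160601 (2009).

[10] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978).

[11] J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. **50**, 79 (1976).

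[12] V. Bargmann, Commun. Pure Appl. Math. **14**, 187 (1961).

[13] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).

[14] K. Mahler, Mathematika **7**, 98 (1960).
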